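# Breathing Mode of the Resonant $p$-wave Fermi Gas in Two Dimensions at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The breathing mode of a trapped two-dimensional gas measures how interactions break scale invariance. For a $p$-wave Fermi gas, its frequency shift has been calculated at high temperature from two-body physics, and at zero temperature in mean-field and Gaussian approximations. In this paper we obtain the shift at resonance in closed form for all temperatures, to leading order in $1/L$. Here $L=\ln(1/kR)$, $R$ is the effective range and $k$ is a typical momentum. Three- and four-body terms enter at the same order as the two-body term. For a narrow resonance they reverse the sign of the shift in the normal phase, and the shift reaches $-113\omega/22L^2$ at the onset of condensation. At zero temperature we find that the coefficient of $1/L$ is not universal. Finally, we treat the normal gas away from resonance, using a two-sided bound on the hydrodynamic frequency. The mode softens on both sides of the resonance, which corrects the existing high-temperature formula.

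## I. Introduction

Spin-polarized $^{40}$K can reach quasi-equilibrium near a $p$-wave Feshbach resonance [1]. Its short-range pair correlations are then described by two contacts [2]. In two dimensions these contacts also govern a collective mode. A scale-invariant gas in a trap of frequency $\omega$ breathes at exactly $2\omega$ [3], so any shift $\Delta\omega$ is due to the scattering area $a$ and the effective range $R$.

Zhang and Zhang [4] introduced the two-dimensional contacts $C_a$ and $C_R$ (see also Ref. [5]). At second order in the virial expansion they obtained
$$
\Delta\omega=\frac{\Pi}{2\omega\langle O\rangle},\qquad \Pi\equiv\frac{\pi C_a}{a}+C_R,\qquad O\equiv\sum_i r_i^2 . \tag{1}
$$
Hu and Liu [6] studied a chiral superfluid at $T=0$ in mean-field and Gaussian theories, and predicted $\Delta\omega\simeq\omega/[4\ln(1/k_FR)]$ at resonance. They left open the role of the super Efimov effect [7], whose contact was defined in Ref. [8]. Jiang and Zhou [9] found that two-loop terms compete with the mean field, and noted that all marginal contributions still had to be resummed. To our knowledge, no controlled result for the shift exists beyond the second virial order.

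In this paper we derive such a result, Eq. (23). At resonance it covers the whole range from $T=0$ to the classical gas. We expand around an ideal mixture of atoms and dimers, an idea familiar from narrow resonances and the $\epsilon$ expansion [10]. The logarithms are summed with the flow equations of Nishida, Moroz and Son [7].

Section II introduces the couplings and states our assumptions. Section III defines the contacts. In Sec. IV we calculate the equation of state and the contacts in a trap. Section V gives the breathing frequency at and away from resonance, and Sec. VI is a summary. Two appendices contain the hydrodynamic bound and a susceptibility used in Sec. V.

## II. Two-body scattering and running couplings

We set $\hbar=M=k_B=1$. The $p$-wave phase shift obeys
$$
k^2\cot\delta_1=-\frac1a+\frac{2k^2}{\pi}\ln(Rk). \tag{2}
$$
With rotation and reflection symmetry, the Lagrangian containing all relevant and marginal terms is [7]
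$$
\begin{aligned}
\mathcal L={}&\psi^\dagger\Big(i\partial_t+\frac{\nabla^2}{2}\Big)\psi+\phi_m^\dagger\Big(i\partial_t+\frac{\nabla^2}{4}-\nu_0\Big)\phi_m
+g\big[\phi_m^\dagger\psi(-i\nabla_m)\psi+\text{h.c.}\big]\\
&+v_3\,\psi^\dagger\phi_m^\dagger\phi_m\psi+v_4\,\phi_m^\dagger\phi_{-m}^\dagger\phi_{-m}\phi_m+v_4'\,\phi_m^\dagger\phi_m^\dagger\phi_m\phi_m .
\end{aligned}\tag{3}
$$
Here $\psi$ is the atom, $\phi_\pm$ are dimers of angular momentum $\pm1$, $\nabla_\pm=\nabla_x\pm i\nabla_y$, and $m=\pm$ is summed.

With cutoff $\Lambda$ and bare coupling $g_0$, the inverse dimer propagator at relative energy $E$ is
$$
E-\nu_0+\frac{g_0^2}{2\pi}\Big[\Lambda^2+E\ln\frac{\Lambda^2}{-E}\Big].
$$
Matching to Eq. (2) gives $\pi/g_0^2=\ln(1/\Lambda R)$ and $\nu_0/g_0^2-\Lambda^2/2\pi=-1/2a$. The coupling and the detuning at momentum scale $k$ are therefore
$$
g^2=\frac{\pi}{L},\qquad \nu=-\frac{\pi}{2aL},\qquad L\equiv\ln\frac{1}{kR}. \tag{4}
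$$

Write $v_3=g^2h_3$, $v_4=g^2h_4$ and $v_4'=g^2h_4'$. The flow equations (6) and (8) of Ref. [7] then read, up to $O(L^{-3})$,
$$
\begin{aligned}
\frac{dv_3}{dL}&=\frac{\pi}{3L^2}\,(16-11h_3+2h_3^2),\\
\frac{dv_4}{dL}&=\frac{2\pi}{L^2}\,(-4+h_3-h_4+h_4^2),\\
\frac{dv_4'}{dL}&=\frac{2\pi}{L^2}\,(-2+h_3-h_4'+h_4'^2).
\end{aligned}\tag{5}
$$
We denote the four couplings $(g^2,v_3,v_4,v_4')$ by $\lambda_i$.

Our assumptions are the following.

1. $L\gg1$, and powers of $k/\Lambda$ are negligible.
2. The $h$'s are real and at most of order one. This excludes inelastic loss and the neighborhoods of trimer and tetramer poles. Deeply bound clusters, if present, are unpopulated.
3. The atom number $N$ is large, so the local density approximation applies.

Large $L$ is natural under confinement to a length $l_z$, because $R\sim l_z\exp(-\sqrt{2\pi}\,l_z/3R^{3D})$, where $R^{3D}$ is the three-dimensional effective range [4]. The $^{40}$K parameters of Ref. [4], with $\omega_z=2\pi\times120$ kHz, give $L\approx15$.

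## III. Contacts and universal relations

Let $E$ now be the energy of the trapped gas. We define the contacts by
$$
\frac{\partial E}{\partial a^{-1}}=-\frac{\pi}{2}C_a,\qquad \frac{\partial E}{\partial\ln R}=C_R, \tag{6}
$$
at fixed entropy $S$ and atom number $N$. The functions $\lambda_i(L)$ are also held fixed, as the three-body parameter is in Ref. [8].

Below, a prime on $E$ means $\partial/\partial\omega$ at fixed $S$ and $N$. The Hellmann–Feynman theorem gives $E'=\omega\langle O\rangle$. The ratio $E/\omega$ depends on $\omega$ only through $a\omega$ and $R^2\omega$, so the virial theorem keeps the form found in Ref. [4]:
$$
\omega^2\langle O\rangle=\omega E'=E+\frac{\Pi}{2}. \tag{7}
$$

At resonance, $R$ enters only through the running couplings. Hence
$$
C_R=-\sum_i\frac{d\lambda_i}{dL}\,\frac{\partial E}{\partial\lambda_i}
=\sum_i\frac{d\lambda_i}{dL}\int d^2r\,\Big(\frac{\partial P}{\partial\lambda_i}\Big)_{\mu,T}, \tag{8}
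$$
where $P$ is the local pressure. All four derivatives $d\lambda_i/dL$ are of order $L^{-2}$. The three- and four-body parts of $C_R$ are thus suppressed only by powers of the fugacity, and they must be kept in a degenerate gas.

## IV. Explicit calculations

### A. Equation of state of the normal gas

At zeroth order, Eq. (3) describes free atoms and two species of free dimers of mass 2. With $y=e^{\mu/T}$,
$$
P_0=\frac{T^2}{2\pi}\Big[-\mathrm{Li}_2(-y)+4\,\mathrm{Li}_2\big(y^2e^{-\nu/T}\big)\Big]. \tag{9}
$$
For $2\mu<\nu$ every Matsubara propagator is bounded. Each order of perturbation theory is therefore infrared finite and smooth in $\nu/T$. The choice $k^2=T$ absorbs the ultraviolet logarithms into the couplings.

At $\nu=0$ the atom density and the total dimer density are
$$
n_F=\frac{T}{2\pi}\,\ell_F,\qquad n_B=\frac{T}{2\pi}\,4\ell_B,\qquad \ell_F=\ln(1+y),\quad \ell_B=-\ln(1-y^2). \tag{10}
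$$

Consider two atoms with momenta $\mathbf k_1,\mathbf k_2$ and relative momentum $\mathbf p=(\mathbf k_1-\mathbf k_2)/2$. In an area $V$, they convert into a dimer with squared matrix element $4g^2p^2/V$. Let $f_1,f_2$ be their Fermi occupations and $b$ the Bose occupation at $\mathbf k_1+\mathbf k_2$. Second-order perturbation theory changes the grand potential by
$$
\sum_{m}\frac12\sum_{\mathbf k_1,\mathbf k_2}\frac{4g^2p^2}{V}\;
\frac{f_1f_2(1+b)-b(1-f_1)(1-f_2)}{p^2-\nu}. \tag{11}
$$

At resonance the vertex factor $p^2$ cancels the energy denominator. The remaining numerator is $f_1f_2+b(f_1+f_2)-b$. Its last term shifts the dimer energy by $-g^2\Lambda^2/2\pi$, which cancels $\nu_0$. The other terms factorize into products of densities. Adding the Hartree–Fock energies of $v_3$, $v_4$ and $v_4'$, we find
$$
\begin{gathered}
P=P_0-w+O(T^2/L^2),\\
w=4g^2n_F^2+(4g^2-v_3)\,n_Fn_B-\Big(\frac{v_4}{2}+v_4'\Big)n_B^2 .
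\end{gathered}\tag{12}
$$

Equation (12) holds to all orders in the fugacity. Writing $P=(T^2/2\pi)\sum_l b_ly^l$, we get for example
$$
b_2=-\frac14+4-\frac2L,\qquad b_3=\frac19-\frac{2(3-h_3)}{L}. \tag{13}
$$
The first of these can be checked independently. As $1/a\to0^+$ there is a bound state at threshold, and Eq. (2) gives $\delta_1\simeq-\pi/2L$ at thermal momenta. The Beth–Uhlenbeck formula then gives the interaction part of $b_2$ as $4(1+\delta_1/\pi)=4-2/L$.

### B. Contacts in a trap

Let $z$ be the fugacity at the center. Then $y=ze^{-\omega^2r^2/2T}$ and $\int d^2r=(2\pi T/\omega^2)\int_0^z dy/y$. Define $t=T/T_F$ with $T_F=\sqrt{2N}\,\omega$. At resonance and to leading order, Eq. (9) gives
$$
\frac{1}{2t^2}=-\mathrm{Li}_2(-z)+4\,\mathrm{Li}_2(z^2),\qquad
\frac{E}{NT_F}=4t^3\mathcal E(z), \tag{14}
$$
where $\mathcal E(z)=-\mathrm{Li}_3(-z)+2\,\mathrm{Li}_3(z^2)$. The dimers condense at $z=1$, that is, at $t_c=\sqrt{2/3\pi^2}\approx0.26$.

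By Eq. (4), $C_a=N_B/L$, where $N_B=4Nt^2\,\mathrm{Li}_2(z^2)$ is the number of dimers. For $C_R$ we insert Eqs. (5) and (12) into Eq. (8):
$$
C_R=\frac{\pi}{L^2}\int d^2r\,\Big[4n_F^2+\frac{Q_3}{3}n_Fn_B+Q_4n_B^2\Big]
=NT_F\,\frac{2t^3B(z)}{L^2}. \tag{15}
$$
Here
$$
\begin{gathered}
Q_3=28-11h_3+2h_3^2,\\
Q_4=-8+3h_3-h_4+h_4^2-2h_4'+2h_4'^2,\\
B(z)=\int_0^z\frac{dy}{y}\Big[2\ell_F^2+\frac23Q_3\,\ell_F\ell_B+8Q_4\,\ell_B^2\Big].
\end{gathered}\tag{16}
$$
The singularity of $\ell_B$ at $y=1$ is only logarithmic, so $B(1)$ is finite.

### C. The condensed cloud

For $t<t_c$ we take $k^2=t_cT_F$. The cloud consists of a normal shell and a condensed core. The shell contributes the values of $E$ and $C_R$ found above, with $z=1$. The condensate holds a fraction $f_c=1-t^2/t_c^2$ of the atoms.

A condensate with components $n_\pm$ and density $n_0=n_++n_-$ has energy density $-v_4'n_0^2+2(v_4'-v_4)n_+n_-$. The minimum over the composition is $Un_0^2/2$, where
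$$
U=\frac{\pi u}{L},\qquad
u=\begin{cases}-2h_4', & h_4<h_4'\quad(p_x+ip_y),\\ -h_4-h_4', & h_4>h_4'\quad(p_x).\end{cases} \tag{17}
$$
We assume $u>0$, as stability requires.

The Thomas–Fermi profile is $n_0=(2\mu-\omega^2r^2)/U$. It contains $N_0=Nf_c/2$ dimers when $2\mu=\omega\sqrt{2UN_0/\pi}$. Its energy $\tfrac23N_0(2\mu)$ equals $NT_F\,\varepsilon_0$, with
$$
\varepsilon_0=\frac{f_c^{3/2}}{3}\sqrt{\frac{u}{2L}} . \tag{18}
$$
Since $\varepsilon_0\propto\sqrt U$, the core adds $NT_F\,\kappa\varepsilon_0/2L$ to $C_R$, where $\kappa\equiv-d\ln U/d\ln L$. Equation (5) gives
$$
\kappa=\begin{cases}
\dfrac{4}{u}\,(h_3-2-h_4'+h_4'^2), & p_x+ip_y,\\[2mm]
\dfrac{2}{u}\,(2h_3-6-h_4-h_4'+h_4^2+h_4'^2), & p_x .
\end{cases}\tag{19}
$$

To estimate the omitted terms we use three standard properties of a weakly interacting two-dimensional Bose gas [11]. The thermal density in the (quasi)condensate is $O(T\ln L)$. The quantum depletion is $O(n_0/L)$. Perturbation theory fails only in the ring $|\mu(r)|\lesssim T\ln L/L$. The unpaired atoms in the core have density $O(T+n_0/L)$, so they do not change these orders.

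In the core, $n_0\sim\sqrt{f_cL}\,T_F$, and the area is of order $\sqrt{f_c/L}\,T_F/\omega^2$. In units of $NT_F$, the terms we kept in $\int d^2r\,\partial P/\partial\lambda_i$ are of size $t^3+f_c^{3/2}L^{1/2}$. The omitted terms are:

- condensate–thermal cross terms, $O(tf_c\ln L)$;
- thermal terms inside the core, $O(t^2\sqrt{f_c/L}\,\ln^2L)$;
- depletion and the choice of $k$, $O(f_c^{3/2}L^{-1/2}\ln L)$;
- the critical ring, $O(t^3L^{-1}\ln^3L)$.

Their ratio to the kept terms vanishes as $L\to\infty$, uniformly in $t$. It is largest just below $t_c$, at $f_c\sim L^{-1/3}$, where it is $O(L^{-1/3}\ln L)$. At $T=0$ it is $O(L^{-1}\ln L)$.

## V. Breathing mode and contacts

### A. General relation

We first use the sum-rule method [12], which needs no assumption about the collision rate. Change $\omega^2$ suddenly by a small amount $\delta(\omega^2)$. The cloud oscillates about a new equilibrium, in which $\langle O\rangle$ is displaced by $(\partial\langle O\rangle/\partial\omega^2)_{S,N}\,\delta(\omega^2)$.

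The identity $[O,[H,O]]=4O$ fixes the initial acceleration of $\langle O\rangle$ to be $-2\langle O\rangle\,\delta(\omega^2)$. The ratio of acceleration to displacement is the mean-square frequency of the oscillation:
$$
\bar\omega^2=\frac{-2\langle O\rangle}{(\partial\langle O\rangle/\partial\omega^2)_{S,N}}=\frac{4\omega^2E'}{E'-\omega E''}. \tag{20}
$$
Differentiating Eq. (7) gives $\omega E''=\tfrac12\partial\Pi/\partial\omega$. We thus have the exact relation
$$
\frac{4\omega^2}{\bar\omega^2}=1-\frac{1}{2\omega\langle O\rangle}\Big(\frac{\partial\Pi}{\partial\omega}\Big)_{S,N}. \tag{21}
$$

The equation of motion has the form $\ddot O+4\omega^2O=4H+2\hat\Pi$ [4], where the scale-breaking operator $\hat\Pi$ has equilibrium average $\Pi$. Between eigenstates separated by an energy $\Omega\neq0$, it gives $(4\omega^2-\Omega^2)O_{jl}=2\hat\Pi_{jl}$. Spectral weight away from $2\omega$ is therefore quadratic in $\hat\Pi$. To first order in the scale breaking, $\bar\omega$ is the center of the breathing line.

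### B. Frequency shift at resonance

At $1/a=0$, let $k^2$ scale with $\omega$ at fixed $S$ and $N$. Then $\Pi/\omega=C_R/\omega$ depends on $\omega$ only through the $\lambda_i$. Their variation with $\ln\omega$ is smaller by a factor $1/L$, so $\partial\Pi/\partial\omega\simeq C_R/\omega$. Also $\omega^2\langle O\rangle\simeq E$. Equation (21) becomes
$$
\frac{\Delta\omega}{\omega}\equiv\frac{\bar\omega-2\omega}{\omega}=\frac{C_R}{2E}. \tag{22}
$$

Inserting the results of Sec. IV gives our main result:
$$
\boxed{\;\frac{\Delta\omega}{\omega}=\frac{1}{4L^2}\;\frac{4t^3B(z)+\kappa L\,\varepsilon_0}{4t^3\mathcal E(z)+\varepsilon_0}\;} \tag{23}
$$
Above $t_c$, $\varepsilon_0=0$ and $z$ follows from Eq. (14). The error there is $O(L^{-3})$ at fixed $z<1$. Below $t_c$, $z=1$ and $\varepsilon_0$ is given by Eq. (18), with the errors listed in Sec. IV C. The shift grows from order $L^{-2}$ in the normal gas to $L^{-3/2}$ in a partly condensed cloud, and to $L^{-1}$ at $T=0$.

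*High temperature.* Here $B\simeq z^2$ and $\mathcal E\simeq z\simeq1/2t^2$. Thus $\Delta\omega/\omega=1/(8t^2L^2)$, which agrees with Ref. [4] at resonance and large $L$.

*Onset of condensation.* The integrals $\int_0^1dy/y$ of $\ell_F^2$, $\ell_F\ell_B$ and $\ell_B^2$ are $\zeta(3)/4$, $3\zeta(3)/8$ and $\zeta(3)$. With $\mathcal E(1)=11\zeta(3)/4$, we obtain
$$
\frac{\Delta\omega}{\omega}\bigg|_{t\to t_c^+}=\frac{2+Q_3+32Q_4}{44L^2}. \tag{24}
$$

*Narrow resonance.* Consider the two-channel model, in which the bare $v_3$, $v_4$ and $v_4'$ vanish at the cutoff. Let $L_0=\pi/g_0^2\gg1$. If $L-L_0=\ln(\Lambda/k)\ll L$, the $h$'s are negligible, although the derivatives in Eq. (5) are not. The normal-phase shift then has no few-body parameter:
$$
\frac{\Delta\omega}{\omega}=\frac{1}{6L^2\mathcal E(z)}\int_0^z\frac{dy}{y}\,(3\ell_F-8\ell_B)(\ell_F+12\ell_B). \tag{25}
$$
It is positive at small $z$ and equals $-113/(22L^2)$ at $z=1$.

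The ratio $\ell_B/\ell_F=-\ln(1-y)/\ln(1+y)-1$ increases monotonically. The integrand therefore changes sign exactly once, and so does the shift. Summing the series $B=z^2+\tfrac{50}{9}z^3-\tfrac{143}{8}z^4+\cdots$ places the zero at $z\approx0.42$, or $T\approx0.67\,T_F$. The two-body coupling alone would give a positive shift at every $z$.

*Zero temperature.* Equation (23) reduces to
$$
\Delta\omega=\frac{\kappa\,\omega}{4L}. \tag{26}
$$
The prediction of Ref. [6] corresponds to $\kappa=1$. This value requires that $u$ does not flow, as in mean-field theory for a broad resonance, where $u=8$.

The two-channel model shows that $\kappa$ is not universal. Let $\tau=\ln(L/L_0)$ and $\vartheta=\pi/4+4\tau/3$. Equation (5) gives $h_3=2-2\cot\vartheta$ and
$$
\frac{dh_4'}{d\tau}=-4\cot\vartheta-h_4'+2h_4'^2,\qquad h_4'(0)=0. \tag{27}
$$
The equation for $h_4$ has an extra $-4$ on the right. Hence $h_4<h_4'$, and the condensate is chiral.

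Multiplying Eq. (27) by $\exp\int(1-2h_4')\,d\tau$ shows that $h_4'<0$ for $\pi/4<\vartheta\le\pi/2$. As long as $h_4'<0$, we also have $dh_4'/d\tau>-4\cot\vartheta$, so $h_4'>-3\ln(\sqrt2\sin\vartheta)$. This lower bound vanishes at $\vartheta=3\pi/4$. Thus $u$ first changes sign between $\vartheta=\pi/2$ and $3\pi/4$, at a value $L_*$ with
$$
e^{3\pi/16}<L_*/L_0<e^{3\pi/8}. \tag{28}
$$
This locates the instability anticipated in Ref. [9], with all leading logarithms included.

We have $h_3<2$ at $L_0$ and $h_3>2$ at $L_*$, while $u\to0^+$ at both ends. By Eq. (19), $\kappa$ takes every real value across the stable interval. Even the sign of the zero-temperature shift depends on the few-body couplings.

### C. Away from resonance

Off resonance the frequency depends on whether atoms and dimers interconvert during an oscillation. We consider the normal gas in local equilibrium, including chemical equilibrium. This regime is reached as $\omega\to0$ at fixed $T$ and $z$.

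Let $n$ be the total atom density and $\sigma$ the entropy per atom. Define
$$
K=n\Big(\frac{\partial P}{\partial n}\Big)_\sigma,\qquad \gamma(r)=1-\frac{2P}{K},\qquad c=\frac{\min_r(n/P)}{\max_r(n/P)}.
$$
Let $\langle\cdots\rangle_P$ be the average with weight $P\,d^2r$. Appendix A shows that the lowest radial eigenfrequency $\omega_b$ of the Euler equations satisfies
$$
0\le\frac{4\omega^2}{\omega_b^2}-1+\langle\gamma\rangle_P\le\frac{\langle\gamma^2\rangle_P-\langle\gamma\rangle_P^2}{c-3\max|\gamma|}. \tag{29}
$$
The left inequality always holds. The right one holds when its denominator is positive.

Hydrostatic equilibrium gives $2\int P\,d^2r=\omega^2\langle O\rangle$. Therefore
$$
\frac{\omega_b-2\omega}{\omega}=\frac{\int d^2r\,(K-2P)}{\omega^2\langle O\rangle}+O(\gamma^2). \tag{30}
$$
The first term is the variational estimate of Refs. [13,14], and Eq. (29) controls its error.

To evaluate it, write the energy density as $e=n^2\epsilon(\sigma,x,\lambda_i)$, with $x=\nu/k^2$. Along an adiabat we take $k^2\propto n$, with $k^2=T$ at equilibrium. With $\mathcal D=n\,\partial/\partial n$ at fixed $\sigma$,
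$$
K-2P=n^2\,\mathcal D(1+\mathcal D)\,\epsilon,\qquad \mathcal DL=-\frac12,\qquad \mathcal Dx=-\Big(1-\frac1{2L}\Big)x. \tag{31}
$$

For small $x$ and $1/L$, the expansion of $e$ about the ideal resonant mixture is $\nu n_B-\tfrac12\chi\nu^2+w+\cdots$. Here $\chi=-(\partial n_B/\partial\nu)_{n,\sigma}>0$. Up to terms of third order, the operator $\mathcal D(1+\mathcal D)$ acts as
$$
x\to-\frac{x}{2L},\qquad x^2\to2x^2,\qquad \lambda_i\to-\frac12\frac{d\lambda_i}{dL},\qquad x\lambda_i,\ \lambda_i\lambda_j\to0 .
$$
Integrating over the trap, we find
$$
\frac{\omega_b-2\omega}{\omega}=\frac{1}{\mathcal E(z)}\Big[\frac{B(z)}{4L^2}-\frac{\mathrm{Li}_2(z^2)}{2L}\,x-X(z)\,x^2\Big]+O\big[(|x|+L^{-1})^3\big]. \tag{32}
$$
Here $x=-\pi/(2aLT)$, and $X(z)=\pi\int_0^z\chi\,dy/y$ is positive, with $\chi$ given in Appendix B. At $x=0$, Eq. (32) reproduces Eq. (23), now for an eigenfrequency.

At fixed $x\ne0$ and $L\to\infty$, Eq. (31) gives $K-2P=-\chi\nu^2<0$ with no expansion in $x$. The left inequality in Eq. (29) then implies $\omega_b<2\omega$ on both sides of the resonance. In contrast, Eq. (1) would give $\Delta\omega=-\nu N_B/\omega\langle O\rangle$, which is positive for $a>0$.

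The origin of this difference is visible at high temperature, for any $a$ and $R$. The second-virial term in $\epsilon$ is $-2\pi b_2(T)$, and $T\propto n$ on an adiabat. Using $\int n^2d^2r=N^2\omega^2/4\pi T$ in Eqs. (30) and (31), we get
$$
\omega_b-2\omega=-\frac{N\omega^3}{4T^2}\Big[T\partial_T+(T\partial_T)^2\Big]b_2 . \tag{33}
$$
The same structure is known for $s$-wave gases [14], and the temperature oscillation is included for one-dimensional $p$-wave gases in Ref. [15]. Equation (1) retains only the first term, because its derivation holds $T$ fixed in the contacts as the cloud breathes. The second term is negligible at resonance for large $L$, but it cancels the leading term linear in $\nu$.

## VI. Summary

We have calculated the breathing-mode shift of the resonant two-dimensional $p$-wave Fermi gas at all temperatures, to leading order in $1/\ln(1/kR)$. Three- and four-body terms contribute at leading order. They produce a parameter-free sign change for a narrow resonance, and they make the zero-temperature coefficient nonuniversal. In the normal hydrodynamic gas we also obtained the dependence on detuning.

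The results rest on renormalized perturbation theory and, below $t_c$, on the standard theory of the weakly interacting Bose gas. They are asymptotic, and they converge slowly just below $t_c$. We have not calculated damping or loss. Since $Q_3$ and $Q_4$ multiply different functions of $z$, a measurement of the shift against temperature would determine both combinations of few-body couplings.

## Appendix A: Derivation of Eq. (29)

A radial displacement $\boldsymbol\xi$ produces $\delta n=-\nabla\cdot(n\boldsymbol\xi)$ and $\delta P=-\xi\,\partial_rP-K\nabla\cdot\boldsymbol\xi$. The Euler equation at frequency $\Omega$ is $\Omega^2n\xi=\partial_r\delta P+\omega^2r\,\delta n$. With $\partial_rP=-n\omega^2r$, it reduces to
$$
\Omega^2n\xi=-\partial_r(K\nabla\cdot\boldsymbol\xi). \tag{A1}
$$
Set $K\nabla\cdot\boldsymbol\xi=PY$, divide by $n$, and take the divergence. This gives
$$
2\omega^2Y-\frac1P\nabla\cdot\Big(\frac{P^2}{n}\nabla Y\Big)=\frac{\Omega^2}{2}(1-\gamma)Y .
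$$
The lowest eigenvalue is therefore determined by
$$
\frac{4\omega^2}{\omega_b^2}=\sup_Y\frac{\langle(1-\gamma)Y^2\rangle_P}{\langle Y^2\rangle_P+J[Y]},\qquad
J[Y]=\Big\langle\frac{P\,(\partial_rY)^2}{2\omega^2n}\Big\rangle_P . \tag{A2}
$$
The choice $Y=1$ gives the left inequality of Eq. (29).

For the right inequality we first bound $J$. Let $\eta=n/P$, with infimum $\eta_1$ and supremum $\eta_2$. In the normal gas $\eta$ is continuous, positive, and tends to $1/T$ at large $r$. Hence $c=\eta_1/\eta_2>0$.

Change variables to $s=\ln[P(0)/P(r)]$. With $W=\omega^2r^2/2$ we have $ds=\eta\,dW$, so $W\ge s/\eta_2$. The normalized weight is $e^{-s}ds/(Z\eta)$ for a constant $Z$. Then
$$
\begin{aligned}
J&=\frac1Z\int_0^\infty e^{-s}\,W\,(\partial_sY)^2ds
\ \ge\ \frac{1}{Z\eta_2}\int_0^\infty e^{-s}s\,(\partial_sY)^2ds\\
&\ge\frac{1}{Z\eta_2}\int_0^\infty e^{-s}(Y-Y_0)^2ds
\ \ge\ c\,\langle(Y-Y_0)^2\rangle_P ,
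\end{aligned}\tag{A3}
$$
where $Y_0=\int_0^\infty e^{-s}Y\,ds$. The second inequality follows by expanding $Y$ in Laguerre polynomials, whose eigenvalues are $0,1,2,\dots$

Let $Y$ have mean $\alpha$ and variance $\beta^2$ in the weight $P$. Equation (A3) gives $J\ge c\beta^2$. The denominator of Eq. (A2) is thus at least $\alpha^2+(1+c)\beta^2$.

Let $\gamma$ have variance $\Sigma^2$. Put $A=1-\langle\gamma\rangle_P$, $\gamma_*=\max|\gamma|$ and $G=c-3\gamma_*>0$. By the Cauchy–Schwarz inequality, the numerator of Eq. (A2) is at most
$$
A\alpha^2+2\Sigma|\alpha|\beta+(1+\gamma_*)\beta^2\le\Big(A+\frac{\Sigma^2}{G}\Big)\alpha^2+(1+c-2\gamma_*)\beta^2 .
$$
Since $c\le1$, we have $1+c-2\gamma_*\le(1-\gamma_*)(1+c)\le A(1+c)$. The quotient is therefore at most $A+\Sigma^2/G$, which is the right inequality of Eq. (29).

## Appendix B: The susceptibility $\chi$

Write Eq. (9) as $P_0=(T^2/2\pi)(p_F+p_B)$. Let dots denote derivatives of $p_F$ and $p_B$ with respect to the logarithms of their own fugacities. At $\nu=0$,
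$$
\begin{aligned}
p_F&=-\mathrm{Li}_2(-y), & \dot p_F&=\ell_F, & \ddot p_F&=\frac{y}{1+y},\\
p_B&=4\,\mathrm{Li}_2(y^2), & \dot p_B&=4\ell_B, & \ddot p_B&=\frac{4y^2}{1-y^2}.
\end{aligned}
$$

Switch on a small $\nu$ at fixed $n$ and $\sigma$. The energy density changes by $\nu n_B$. The kinetic energy density, which equals $P_0$, is therefore unchanged to first order. The conditions $\delta n=\delta P_0=0$ read
$$
\mathsf M\begin{pmatrix}\delta\ln y\\ \delta\ln T\end{pmatrix}=\frac{\nu}{T}\,\mathbf q,\qquad
\mathsf M=\begin{pmatrix}\ddot p_F+4\ddot p_B & \dot p_F+2\dot p_B\\ \dot p_F+2\dot p_B & 2p_F+2p_B\end{pmatrix},\qquad
\mathbf q=\begin{pmatrix}2\ddot p_B\\ \dot p_B\end{pmatrix}.
$$
Substituting the solution into the variation of $n_B=T\dot p_B/2\pi$ gives
$$
\chi=\frac{1}{2\pi}\big(\ddot p_B-\mathbf q^{\mathsf T}\mathsf M^{-1}\mathbf q\big). \tag{B1}
$$
At any $\nu$, $T\chi$ is the variance of the dimer number per unit area after its correlations with particle number and energy are projected out. It is therefore positive. For small $y$, $\chi\simeq2y^2/\pi$ and $X(z)\simeq z^2$.
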